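\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tak}{\operatorname{Tak}}
\newcommand{\UE}{\mathbf{UE}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\p}{\varphi}

\title{Short proofs for Takahasi semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Branco, Gomes and Silva showed that a completely simple or Clifford semigroup
satisfies Takahasi's chain condition if and only if its maximal subgroups do.
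Both cases are derived here from one short lemma, with no use of automata or
Rees coordinates. Their theorems on finite $\cJ$-above semigroups and on fixed
and periodic points also receive short proofs, in several cases under weaker
hypotheses. An example shows that the first result does not extend to all
completely regular semigroups.
\end{abstract}

\section{Introduction}

The subject starts from a chain condition for free groups, found by Takahasi
and, independently, by Higman.

\begin{theorem}[\cite{Tak}]\label{tak}
In a free group, an ascending chain of subgroups of bounded finite rank has only
finitely many distinct terms.
\end{theorem}

Ara\'ujo, Silva and Sykiotis \cite{ASS} named the groups with this property
\emph{Takahasi groups}, and used it to study periodic points of endomorphisms.
Branco, Gomes and Silva \cite{BGS} carried the notion over to a variety
$\mathcal V$ of algebras. The rank $\rk_{\mathcal V}(T)$ is the least size of a
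nonempty generating set of the algebra $T$, and $\Tak(\mathcal V)$ consists of
the members of $\mathcal V$ in which all ascending chains of subalgebras of
bounded finite rank are stationary. The varieties that concern us are:
\begin{itemize}
\item $\mathcal S$ and $\mathcal M$, semigroups and monoids;
\item $\mathcal{CR}$, completely regular semigroups, with the unary operation
sending $a$ to its inverse $a^{-1}$ in the maximal subgroup that contains it;
\item the subvarieties $\mathcal G$, $\mathcal{CS}$ and $\mathcal C$ of
$\mathcal{CR}$, formed by groups, completely simple semigroups and Clifford
semigroups.
\end{itemize}
Subalgebras and ranks are the same whether computed in $\mathcal{CR}$ or in a
subvariety. The central result of \cite{BGS} is the following (we use the
numbering of the arXiv version).

\begin{theorem}[{\cite[Theorems 2.12 and 2.14]{BGS}}]\label{main}
\leavevmode
\begin{itemize}
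\item[(i)] A Rees matrix semigroup $M[G,I,\Lambda,P]$ over a group $G$ lies in
$\Tak(\mathcal{CS})$ if and only if $G$ is a Takahasi group.
\item[(ii)] A Clifford semigroup lies in $\Tak(\mathcal C)$ if and only if all
its $\cH$-classes are Takahasi groups.
\end{itemize}
\end{theorem}

The difficulty is to bound the ranks of the maximal subgroups of a finitely
generated subalgebra. For (i), this is done in \cite{BGS} by building an
automaton over $G$, transforming it in four stages into a Stallings automaton,
and applying the rank formula for subgroups of free groups. Part (ii) has a
separate proof.

We replace all of this by Lemma~\ref{key}. Its idea is that of Schreier's lemma,
which Ru\v{s}kuc \cite{Rus99} extended to subgroups of monoids, and that is the
closest earlier work known to us. (For ranks of Rees matrix semigroups, see also
\cite{Rus94,GR}.) In a completely regular semigroup no coset representatives or
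rewriting process are needed, since multiplication by a single idempotent does
their work. Our argument also handles generation by means of the unary
operation, as Theorem~\ref{main} requires. The resulting estimate is coarser
than those of \cite{BGS}, but the theorem only needs some bound.

Section~\ref{chains} contains the proof of Theorem~\ref{main}, a short proof of
\cite[Theorem 2.7]{BGS}, and a negative answer to the question on completely
regular semigroups left open after \cite[Theorem 2.14]{BGS}.
Section~\ref{periodic} gives direct proofs of the other principal results,
\cite[Theorems 3.4, 3.8 and 3.9]{BGS}. These proofs use no result of \cite{BGS},
and rely only on basic semigroup theory as in \cite{How}.

\section{Chains of bounded rank}\label{chains}

We call $y$ a \emph{factor} of $x\in S$ if $x\in S^1yS^1$. The semigroup $S$ is
\emph{finite $\cJ$-above} if each element has finitely many factors. We write
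$A^+$ for the subsemigroup generated by $A$.

\begin{theorem}[{\cite[Theorem 2.7]{BGS}}]
Every finite $\cJ$-above semigroup lies in $\Tak(\mathcal S)$.
\end{theorem}

\begin{proof}
Let $A_1^+\subseteq A_2^+\subseteq\cdots$ with $|A_n|\leq N$ for all $n$. Take a
largest set $C$, possibly empty, that is contained in infinitely many $A_n$.
Passing to a subsequence, assume that $C\subseteq A_n$ for all $n$. By
maximality, an element outside $C$ belongs to only finitely many $A_n$. Let $x$
be in the union of the chain. For large $n$ we have $x\in A_n^+$, and those of
the finitely many factors of $x$ that belong to $A_n$ are all in $C$. Hence
$x\in C^+\subseteq A_1^+$, and the chain is stationary.
\end{proof}

We turn to a completely regular semigroup $T$. Let $E(T)$ be its set of
idempotents, and put $t^0=tt^{-1}$. The $\cH$-class of $e\in E(T)$ is the group
$H_e=\{t\in T:t^0=e\}$, which is the group of units of $eTe$. Recall that $\cR$
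is a left congruence.

\begin{lemma}\label{key}
Let $T\in\mathcal{CR}$ be generated by $A$, let $E=E(T)$, and let $e\in E$. Then
the group $H_e$ is generated by those of its elements that have the form $fae$,
with $f\in E$ and $a\in A\cup E$. In particular,
\[
\rk_{\mathcal G}(H_e)\leq |E|\,(|A|+|E|).
\]
\end{lemma}

\begin{proof}
Let $K\leq H_e$ be the subgroup generated by these elements, and let $R$ be the
$\cR$-class of $e$. If $r\in R$, then $r^{-1},r^0\in R$, so that $er=r$,
$er^{-1}=r^{-1}$ and $r^0e=e$. Thus $re$ belongs to $H_e$, with inverse
$r^{-1}e$. Consequently
\begin{equation}\label{cocycle}
(re)^{-1}(rte)=r^0te\in H_e\qquad\text{whenever } r,\,rt\in R.
\end{equation}
Let $U$ be the set of all $t\in T$ such that
\[
rteK=reK\qquad\text{whenever } r,\,rt\in R.
\]
By \eqref{cocycle}, $U$ contains $A\cup E$. We check that it is a subalgebra.

Let $s,t\in U$ and $r,\,rst\in R$. Then $rs\in R$, and so $rsteK=rseK=reK$.

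Let $t\in U$ and $r,\,rt^{-1}\in R$. Since $t^0\mathrel{\cR}t^{-1}$, the element
$(rt^{-1})t=rt^0$ is in $R$. Using first $t\in U$ and then $t^0\in U$, we get
$rt^{-1}eK=rt^0eK=reK$.

Therefore $U=T$. Taking $r=e$ and $t\in H_e$ gives $tK=K$, so $K=H_e$.
\end{proof}

\begin{theorem}\label{cr}
Let $S\in\mathcal{CR}$. Suppose that for each $N$ there is an integer $b(N)$
such that every subalgebra of $S$ of rank at most $N$ has at most $b(N)$
idempotents. Then $S\in\Tak(\mathcal{CR})$ if and only if all $\cH$-classes of
$S$ are Takahasi groups.
\end{theorem}

\begin{proof}
Subgroups are subalgebras, of the same rank, so the condition is necessary.
Conversely, let $T_1\leq T_2\leq\cdots$ be subalgebras of rank at most $N$, and
put $b=b(N)$. The sets $E(T_n)$ increase and have at most $b$ elements, so we
may assume that they all equal one finite set $E$. For $e\in E$, the groups
$T_n\cap H_e$ have rank at most $b(N+b)$, by Lemma~\ref{key} applied to $T_n$.
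They therefore form a stationary chain. As $T_n=\bigcup_{e\in E}(T_n\cap H_e)$,
the chain $(T_n)$ is stationary too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In both cases $\cH$ is a congruence on the given semigroup $S$. The quotient is
a rectangular band in (i) and a semilattice in (ii). The map $S\to S/\cH$ is
injective on idempotents and identifies $a$ with $a^{-1}$. So the idempotents of
a subalgebra of rank at most $N$ inject into a subband with at most $N$
generators. Hence Theorem~\ref{cr} applies, with $b(N)=N^2$ in (i) and
$b(N)=2^N-1$ in (ii). In (i), every $\cH$-class is isomorphic to $G$.
\end{proof}

Since finitely generated free bands are finite \cite{GrRe}, the same proof works
for every completely regular semigroup on which $\cH$ is a congruence. However,
the hypothesis on idempotents cannot be dropped from Theorem~\ref{cr}.

\begin{example}
Let $F$ be the free group on $x_1,x_2,\dots$. Put $k_j=x_j^{-1}x_{j+1}^2$ for
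$j\geq1$ and $k_j=1$ for $j\leq0$. Let $G_n$ be the subgroup generated by $x_n$
and all the $k_j$. Since $x_n=x_{n+1}^2k_n^{-1}$, we have $G_n\leq G_{n+1}$. The
inclusion is strict, because the homomorphism $F\to(\mathbb Q,+)$ given by
$x_j\mapsto2^{-j}$ maps $G_n$ onto $2^{-n}\ZZ$.

Let $C$ be an infinite cyclic group with generator $t$. Extend its product to
$S=C\cup(\ZZ\times F\times\ZZ)$ by
\begin{gather*}
(i,g,\lambda)(j,h,\mu)=(i,\,gk_{\lambda+j}h,\,\mu),\\
t^m(i,g,\lambda)=(i+m,g,\lambda),\qquad (i,g,\lambda)t^m=(i,g,\lambda+m).
\end{gather*}
The only case of associativity that needs comment is $(yt^m)z=y(t^mz)$ for
triples $y,z$, and it holds because $k_{(\lambda+m)+j}=k_{\lambda+(j+m)}$. Thus
$S$ is the union of $C$ and a Rees matrix semigroup over $F$. It is completely
regular, and its $\cH$-classes are free groups, hence Takahasi groups by
Theorem~\ref{tak}.

The subalgebras $T_n=C\cup(\ZZ\times G_n\times\ZZ)$ form a strictly ascending
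chain, and each is generated by the two elements $t$ and $(0,x_n,0)$. Indeed,
these produce $e=(0,x_n,0)^0=(0,1,0)$, then every $et^je=(0,k_j,0)$, then
$(0,g,0)$ for every $g\in G_n$, and finally $t^i(0,g,0)t^\lambda=(i,g,\lambda)$.
Hence $S\notin\Tak(\mathcal{CR})$.
\end{example}

\section{Fixed and periodic points}\label{periodic}

Maps are written on the right, and the empty set now counts as a semigroup of
rank $0$. For an endomorphism $\p$, let $\Fix(\p)$ be its set of fixed points and
$\Per(\p)=\bigcup_{n\geq1}\Fix(\p^n)$. An equality $\Per(\p)=\Fix(\p^m)$ bounds
all periods by $m$. A group $H$ belongs to the class $\UE$ if the ranks of the
subgroups $\Fix(\psi)$, for $\psi\in\End(H)$, have a common finite bound.

As seen in the proof of Theorem~\ref{main}, finitely generated completely simple
and Clifford semigroups have finitely many idempotents. So the next result
contains \cite[Theorem 3.8]{BGS}. The factorial chain in its proof comes from the
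group case \cite[Theorem 5.1]{ASS}; we apply it inside each $\cH$-class, so that
no chain condition on the semigroup is needed.

\begin{theorem}
Let $S\in\mathcal{CR}$ have finitely many idempotents, and let all its
$\cH$-classes be Takahasi groups in $\UE$. For every $\p\in\End(S)$, the
semigroup $\Per(\p)$ is finitely generated and equals $\Fix(\p^m)$ for some
$m\geq1$.
\end{theorem}

\begin{proof}
Let $P$ be the set of periodic idempotents, and let $k$ be a common multiple of
their periods. Since $x^0\p=(x\p)^0$, every periodic point lies in some $H_e$
with $e\in P$, and $\p^k$ restricts to an endomorphism $\psi_e$ of each such
$H_e$. The subgroups $\Fix(\psi_e^{n!})$ form an ascending chain with union
$\Per(\p)\cap H_e$. Their ranks are bounded, so the chain is stationary. For
large $n$, therefore,
\[
\Per(\p)=\bigcup_{e\in P}\Fix(\psi_e^{n!})=\Fix(\p^{k\cdot n!}).
\]
This is a finite union of finitely generated groups, hence a finitely generated
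semigroup.
\end{proof}

A presentation is \emph{balanced} if the two sides of each relation have the same
length. The elements it defines then have a well-defined length $|x|$, and over a
finite alphabet each of them has finitely many factors. Thus the following
theorem contains \cite[Theorem 3.9]{BGS}, which treats one relation
$a_1a_2=a_3a_4$. It also contains the finite generation of $\Per(\p)$ for trace
monoids \cite[Theorem 3.2]{RS}.

\begin{theorem}\label{per}
Let $S$ be a finite $\cJ$-above semigroup or monoid generated by a finite set
$A$, and let $\p\in\End(S)$. Then $\Per(\p)$ is generated by at most $|A|$
elements and equals $\Fix(\p^m)$ for some $m\geq1$.
\end{theorem}

\begin{proof}
Let $B$ be the set of those $a\in A$ whose orbit $\{a\p^n:n\geq0\}$ is finite.
Choose $m\geq1$ with $b\p^{2m}=b\p^m$ for all $b\in B$, so that
$B\p^m\subseteq\Fix(\p^m)$. Let $x=a_1\cdots a_k$, with $a_i\in A$, have period
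$q$. Each $a_i\p^n$ is a factor of $x\p^n$, which takes only $q$ values. Hence
$a_i\in B$, and
\[
x=x\p^{qm}=(a_1\p^{qm})\cdots(a_k\p^{qm})=(a_1\p^m)\cdots(a_k\p^m).
\]
So $\Per(\p)$ is generated by $B\p^m$ and equals $\Fix(\p^m)$.
\end{proof}

This corrects the final remark of \cite{BGS}, according to which the result fails
for $\langle a,b,c\mid cac=cbc\rangle$. The automorphism used there, which
exchanges $a$ and $b$, has order $2$, so every point is periodic. Only its fixed
subsemigroup fails to be finitely generated.

It remains to treat \cite[Theorem 3.4]{BGS}, the bound on the rank of $\Fix(\p)$
for the relation $a_1a_2=a_3a_4$. The original proof combines an induction on the
alphabet, the Freiheitssatz and a case analysis. We use divisibility instead. In
a monoid $M$ with a balanced presentation, write $x\preceq y$ if $y\in xM$. This
is a partial order with no infinite descending chains. A \emph{gcd} of $x$ and
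$y$ is a greatest lower bound for it.

The next proof borrows the mortal letters of Head's work on free monoids
\cite{Head}. It is close in spirit to the use of least common multiples for
symmetries of Artin monoids \cite{Cri,Mic}. Ajbal \cite{Ajb} extended that method
to endomorphisms of left preGarside monoids, obtaining finite generation when
erasing the mortal letters is well defined on $M$. We do not need this
assumption, which can fail here: take $\langle a,z,c,d\mid az=cd\rangle$, with
$a\p=cd$, $z\p=1$ and $c,d$ fixed.

\begin{proposition}\label{fix}
Let $M$ be a monoid with a balanced presentation on a finite nonempty alphabet
$A$. If $M$ is left cancellative and any two elements have a gcd, then
$\rk_{\mathcal M}(\Fix(\p))\leq|A|$ for every $\p\in\End(M)$.
\end{proposition}

\begin{proof}
Let $X$ be the set of nonidentity fixed points that are not products of two
nonidentity fixed points. By induction on length, $X$ generates $\Fix(\p)$. We
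construct an injection $X\to A$.

Call a letter $p$ \emph{mortal} if $p\p^n=1$ for some $n$. For each $x\in X$,
choose a word representing it. Not all its letters are mortal, since
$x\p^n=x\neq1$. Let $p_x$ be the first one that is not. Then
$p_x\p^n\preceq x\p^n=x$ for all large $n$.

Suppose that $p_x=p_y=p$, and let $g=\gcd(x,y)$. Then $p\p^k\preceq g$ for some
$k$. As $x$ and $y$ are fixed, $g\p\preceq g$. So the chain
$g\succeq g\p\succeq g\p^2\succeq\cdots$ ends at a fixed point $h=g\p^n$, and
$h\neq1$ because $p\p^{k+n}\preceq h$. Write $x=hx'$. Applying $\p$ and
cancelling $h$ shows that $x'$ is fixed. Since $x\in X$, this forces $x=h$.
Likewise $y=h$, so $x=y$.
\end{proof}

The following lemma is classical. Left cancellativity is a case of a theorem of
Adyan \cite{Ady}, and the argument is in the manner of Garside \cite{Gar}.

\begin{lemma}\label{gcd}
Let $M=\langle A\mid au=cv\rangle$, where $a,c$ are distinct letters and
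$|u|=|v|$. Then $M$ is left cancellative and any two elements have a gcd.
\end{lemma}

\begin{proof}
Call an application of the relation to a word \emph{initial} if it replaces a
prefix. An initial step changes the first letter from $a$ to $c$ or from $c$ to
$a$. Any other step preserves both the first letter and the element represented
by the rest of the word.

We show by induction on $|x|$ that $px=py$ implies $x=y$, for $p\in A$. Regard
$x,y$ as words, and take a derivation from $px$ to $py$ with as few initial steps
as possible. If there are none, then $x=y$ in $M$. Otherwise there are at least
two. Up to symmetry, the first two are $auz\to cvz$ and $cvz'\to auz'$, where
$vz=vz'$ in $M$. Since $|vz|=|x|$, the induction hypothesis lets us cancel the
letters of $v$ one at a time, giving $z=z'$ in $M$. Then $auz$ can be turned into
$auz'$ with no initial step, contrary to minimality.

Let $w=au=cv\in M$. If an element is left divisible by two distinct letters, then
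a derivation between the corresponding words has an initial step. So these
letters are $a$ and $c$, and the element is left divisible by $w$.

We now construct $\gcd(x,y)$ by induction on $|x|$. For each letter $p$ such that
$x=px'$ and $y=py'$ for some $x',y'$, put $g_p=p\gcd(x',y')$. By left
cancellation, $g_p$ is the greatest of the common left divisors of $x$ and $y$
that lie in $pM$. If there is no such letter, the gcd is $1$. If there is just
one, it is $g_p$. Otherwise the letters are $a$ and $c$, and $w\preceq x,y$. Then
$w\preceq g_a$, so $g_a\in cM$ and $g_a\preceq g_c$. Hence $g_c$ is the gcd.
\end{proof}

\begin{theorem}
Let $M$ be the monoid $\langle A\mid r=s\rangle$, with $A$ finite and nonempty
and $|r|=|s|$. Suppose that the words $r$ and $s$ are identical, or begin with
different letters, or end with different letters. Then
\[
\rk_{\mathcal M}(\Fix(\p))\leq|A|\qquad\text{for every }\p\in\End(M).
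\]
In particular, this holds for every relation $a_1a_2=a_3a_4$ with $a_i\in A$.
\end{theorem}

\begin{proof}
In the first case $M$ is free, and Proposition~\ref{fix} applies. In the second
it applies by Lemma~\ref{gcd}. The third case is the second one for the opposite
monoid, which has the same endomorphisms and the same submonoids. Finally, two
distinct words of length $2$ differ in their first or in their last letter.
\end{proof}

The relation $cac=cbc$ of \cite[Example 3.3]{BGS} shows that the hypothesis on
first and last letters cannot be omitted.

\end{document}
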